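\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\bra#1{{\langle#1|}}
\def\ket#1{{|#1\rangle}}
\def\tr{{\rm Tr}}

\begin{document}

\title{Distillation of GHZ states by \\
coherent sharing of weak measurement records}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A protocol is given for distilling GHZ states from many copies of any pure state of three qubits, using local operations and classical communication. The parties take turns to measure weakly, and each measurement record is converted into GHZ states while the post-measurement state is kept. The yield is proved to be at least three quarters of the smallest local entropy, and no protocol can guarantee a larger fraction. A secondary stage recovers the part of a record that only two parties can read, and attains the optimal yield on an explicit open set of states. For the W state the yield rises from the previous $0.643$ to $0.689$. For the W state of $k$ qubits it rises by a factor of order $\log k$, to within a factor of two of the optimum.
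\end{abstract}

\maketitle

Two kinds of question can be asked about a shared quantum state: how much entanglement it contains, and how much of a standard resource can be made from it. For pure states of two parties the local entropy answers both \cite{BBPS}. For three parties a natural resource is the GHZ state, and the best yield under local operations and classical communication (LOCC) is unknown even when each party holds one qubit. Cohen and Brun \cite{CB} approached this problem with repeated local filters, followed by a secondary stage that turned leftover EPR pairs into triplets. They found numerically an average yield of up to $39\%$ on a random sample. The best single-copy procedure was found soon afterwards \cite{Acin}, but no such procedure works for states of the W class \cite{DVC}.

In this Letter we again use a long sequence of small measurements, but we treat their records as a source of GHZ states. We obtain a closed-form yield for every three-qubit pure state, determine the largest fraction of the local entropy that can always be distilled, and find the optimal yield on an open set of states. Throughout, $R(\psi)$ is the supremum of the rates $r$ at which LOCC can turn $n$ copies of $\psi$ into $\lfloor rn\rfloor$ copies of $\ket G=(\ket{0\ldots0}+\ket{1\ldots1})/\sqrt2$, with trace-distance error vanishing as $n\to\infty$. Three parties are called Alice, Bob, and Cara. Logarithms are binary, $h$ is the binary entropy, and $S_j$ is the entropy of party $j$.

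The yield cannot exceed the smallest $S_j$ \cite{BPRST}, and for three parties entanglement combing always gives half of this \cite{Combing}. Smolin, Verstraete, and Winter \cite{SVW} let one party measure completely and made the decoding of her outcome coherent. For $\ket W=(\ket{100}+\ket{010}+\ket{001})/\sqrt3$ they obtained $0.643$, the highest published yield that we know of. Vrana and Christandl \cite{VC} let all parties measure in fixed bases, which gives $\log[k/(k-1)]$ for the $k$-qubit state $W_k$. Salek and Winter \cite{SW} extended that method to one non-interactive round of general instruments. Upper bounds below the smallest entropy have recently settled the case of networks of pure bipartite states \cite{SE,IRT,Sun}.

Our approach rests on what the other parties can learn about a local measurement. Suppose that party $i$ measures a pure state $\phi$ with operators $K_x$, obtaining the pure state $\phi_x$ with probability $p_x$. For $j\ne i$ the local states satisfy $\rho^j=\sum_xp_x\rho^j_x$, and we define
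\begin{equation}
\delta_j=S(\rho^j)-\sum_xp_xS(\rho^j_x)=\sum_xp_xD(\rho^j_x\|\rho^j).
\end{equation}
This is both the entanglement that $j$ loses and the Holevo information that $j$ holds about the outcome. We shall show that $\min_j\delta_j$ is recovered in the form of GHZ states. Since the states $\phi_x$ survive, the parties can take turns. Weak measurements have been used in a related way to extract EPR pairs from W states \cite{FL} and common randomness from mixed states \cite{Wilde}.

To state the yields, let $c_A$ be the squared concurrence of the pair that omits Alice, define $c_B$ and $c_C$ similarly, and let $\tau$ be the three-tangle. Then \cite{CKW}
\begin{equation}
S_A=s(c_B+c_C+\tau),\qquad
s(y)=h\Big(\frac{1+\sqrt{1-y}}2\Big),
\label{CKW}
\end{equation}
and cyclically. We label the parties so that $c_A\le c_B\le c_C$, which implies $S_A\ge S_B\ge S_C$. Our main result is that every three-qubit pure state satisfies
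\begin{equation}
R(\psi)\ge S_C-\frac14\,s\Big(\frac{2c_Ac_B}{c_C}\Big)\ge\frac34S_C ,
\label{main}
\end{equation}
and that $3/4$ cannot be replaced by any larger constant. We also prove that
\begin{align}
R(\psi)&\ge\min\{S_C,\;S_B-L\},\label{second}\\
L&=c_A\int_0^1s'(c_At+\kappa t^2)\,dt\le s(c_A),\nonumber
\end{align}
where $\kappa=c_A(c_C+\tau)/c_B$. Hence $R(\psi)=S_C$ whenever $S_B-S_C\ge L$. (If $c_A=0$, the subtracted terms in both bounds are read as zero.) Differentiating $s$ gives
\begin{equation}
s'(y)=\frac1{2\ln2}\int_0^1\frac{dv}{1-v^2+yv^2}.
\end{equation}
Thus $s$ is smooth on $(0,1]$, $s'$ is positive and decreasing, and $ys'(y)$ is increasing.

We first treat a single measurement, for any number of parties of any finite dimension. Write $\sum_va_v\phi_v\to\sum_wb_w\chi_w$ if, for every $\theta<1$, LOCC can convert $\lfloor na_v\rfloor$ copies of each $\phi_v$ into $\lfloor\theta nb_w\rfloor$ copies of each $\chi_w$ with vanishing error. Such relations can be scaled, added, and chained. We claim that
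\begin{equation}
\phi\;\to\;\Big(\min_{j\ne i}\delta_j\Big)G+\sum_xp_x\phi_x .
\label{step}
\end{equation}
We call this {\it primary} distillation, borrowing the terms of \cite{CB}. The coherent decoding in its proof follows \cite{SVW,SW}.

Party $i$ applies the isometry $\sum_x\ket x\otimes K_x$ to each of $n$ copies. She then measures and announces only the frequencies of the letters in the record ${\bf x}=x_1\ldots x_n$. With probability tending to one these are within $n^{-1/3}$ of the $p_x$. The set $\cal T$ of strings with the announced frequencies then has size $2^{nH(p)+o(n)}$ and probability $2^{-o(n)}$, and the state is
\begin{equation}
|{\cal T}|^{-1/2}\sum_{{\bf x}\in\cal T}\ket{\bf x}_i\otimes\pi_{\bf x}\ket\Phi .
\end{equation}
Here $\ket\Phi$ is the product of the $\ket{\phi_{x_l}}$ along one fixed string of $\cal T$, and $\pi_{\bf x}$ permutes the copies. Each $\pi_{\bf x}$ is a product of local permutations $\pi^j_{\bf x}$. For large $n$, $\Phi$ contains at least $\theta np_x$ copies of each $\phi_x$.

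Party $j$ can identify $\bf x$ within a random list of at most $2^{\theta n\delta_j}$ distinct strings of $\cal T$. This is trivial if $\delta_j=0$, so assume $\delta_j>0$, fix $0<\eta<(1-\theta)\delta_j$, and let $\rho_{\bf x}=\bigotimes_l\rho^j_{x_l}$. Apply the quantum Stein lemma \cite{HP} to $\rho_x^j$ and $\rho^j$ on the positions carrying each letter $x$. The product of the resulting tests is an operator $0\le\Lambda_{\bf x}\le1$ with
\begin{equation}
\tr\,\Lambda_{\bf x}\rho_{\bf x}\to1,\qquad
\tr\,\Lambda_{\bf x}(\rho^j)^{\otimes n}\le2^{-n(\delta_j-\eta)}.
\end{equation}
By the Hayashi--Nagaoka inequality \cite{HN}, the square-root measurement built from the $\Lambda_{\bf x}$ on a list misidentifies $\bf x$ with probability at most
\begin{equation}
2\,\tr(1-\Lambda_{\bf x})\rho_{\bf x}
+4\sum_{{\bf x}'\ne{\bf x}}\tr\,\Lambda_{{\bf x}'}\rho_{\bf x}.
\end{equation}
The average of $\rho_{\bf x}$ over $\cal T$ is at most $2^{o(n)}(\rho^j)^{\otimes n}$. For a uniformly random list, each term of the sum therefore has mean at most $2^{-n(\delta_j-\eta)+o(n)}$, and the mean error vanishes.

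Now put $\delta=\min_j\delta_j$, order $\cal T$ at random, and cut it into lists of $M=2^{\lfloor\theta n\delta\rfloor}$ strings. Since $\delta\le H(p)$, the remainder is a vanishing fraction of $\cal T$. We fix an ordering for which the mean errors of all receivers vanish. Party $i$ measures and announces which list contains $\bf x$. Labeling its members by $w$, we are left with $M^{-1/2}\sum_w\ket w_i\,\pi_w\ket\Phi$.

Each receiver, with decoding measurement $\{D_w\}$, applies the isometry $\sum_w\sqrt{D_w}\otimes\ket w$. Because $\sqrt{D_w}\ge D_w$, the result overlaps the state in which he has simply gained a copy of $w$ by at least his mean success probability. The receivers' errors add in norm. Finally every party applies $(\pi^j_w)^{-1}$, controlled by his or her own copy of $w$. This leaves $\log M$ GHZ states together with $\Phi$, and proves (\ref{step}).

Next we need suitable measurements on three qubits. For any $t\in[0,1]$, Alice has a two-outcome measurement with the effect
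\begin{equation}
(c_A,c_B,c_C,\tau)\mapsto(c_A,tc_B,tc_C,t\tau)
\label{move}
\end{equation}
for {\it both} outcomes, and Bob and Cara have the analogous ones. Deterministic transformations of three qubits were characterized by Tajima \cite{Tajima}; we construct the one we need directly.

Write $\ket\psi=\sum_a\ket a\ket{\xi_a}$ and $Q_{ab}=\xi_a^T(\sigma_y\otimes\sigma_y)\xi_b$. If $\lambda_1\ge\lambda_2$ are the singular values of the symmetric matrix $Q$, then $c_A=(\lambda_1-\lambda_2)^2$ and $\tau=4\lambda_1\lambda_2$. The same holds with the parties permuted \cite{CKW}. An outcome $K$ of Alice, with probability $p$, sends $Q$ to $KQK^T/p$. Since $K^T\sigma_yK=(\det K)\sigma_y$, it multiplies $c_B$, $c_C$, and $\tau$ by $|\det K|^2/p^2$.

By Takagi's factorization, Alice can choose her basis so that $Q={\rm diag}(\lambda_1,-\lambda_2)$. The matrix
\begin{equation}
Z=Q-(\lambda_1-\lambda_2)\,{\rm Re}\,\rho^A
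\end{equation}
is real, symmetric, and traceless, so its diagonal vanishes in some real orthonormal basis. Let $E\ge0$ be diagonal in that basis and take $K=\sqrt E$. Then $KQK^T$ is real and symmetric with nonpositive determinant. Its singular values therefore differ by $|\tr\,EQ|$, which equals $(\lambda_1-\lambda_2)p$ because $\tr\,EZ=0$. So $c_A$ is unchanged.

Let $a_0,a_1$ be the diagonal entries of $\rho^A$ in the same basis. If one of them vanishes, then $c_B=c_C=\tau=0$ and there is nothing to do. Otherwise choose $u\ge1/2$ with $u(1-u)=ta_0a_1$. Then $1-u\le a_0\le u$, so $a_0=p_+u+p_-(1-u)$ for some probabilities $p_\pm$. The operators
\begin{align}
E_+&=p_+\,{\rm diag}\big(u/a_0,\,(1-u)/a_1\big),\nonumber\\
E_-&=p_-\,{\rm diag}\big((1-u)/a_0,\,u/a_1\big)
\end{align}
sum to the identity, occur with probabilities $p_\pm$, and have $\det E_\pm=tp_\pm^2$. This establishes (\ref{move}). In any sequence of these measurements all branches share the same four invariants, so each $\delta_j$ is a difference of two values of $s$.

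If $c_A=0$, one measurement by Alice with $t=0$ gives $\delta_B=S_B$ and $\delta_C=S_C$. Then (\ref{step}) yields $R=S_C$, in agreement with \cite{SVW}. From now on we assume $c_A>0$.

The protocol begins with two large steps that make the concurrences equal. Bob measures with $t=c_B/c_C$. This gives $\delta_A=f(c_C+\tau)$ and $\delta_C=f(c_A+\tau)$, where $f(x)=s(c_B+x)-s(c_B+tx)$. Since $ys'(y)$ increases,
\begin{equation}
s'(c_B+x)\ge\frac{c_B+tx}{c_B+x}\,s'(c_B+tx)\ge t\,s'(c_B+tx),
\end{equation}
so $f$ is nondecreasing and $\delta_A\ge\delta_C$. The new values of $c_B$ and $c_C$ coincide. Alice now measures with the parameter $c_A/c_C$, formed from the original values, and for this step $\delta_B=\delta_C$. All three squared concurrences then equal $c_*=c_Ac_B/c_C$, and the tangle has some value $\tau_*$. By (\ref{step}), Cara's whole loss of entropy, $S_C-S_*$ with $S_*=s(2c_*+\tau_*)$, has been recovered as GHZ states.

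The remaining steps are infinitesimal. If party $j$ has made further measurements whose parameters multiply to $t_j$, then
\begin{equation}
S_B=s\big(t_B[c_*t_A+c_*t_C+\tau_*t_At_C]\big),
\end{equation}
and cyclically. The parties take turns to lower their $t_j$ from a common value $t$ to $t-\epsilon$. Put $y(t)=2c_*t^2+\tau_*t^3$. In each of the three steps of a round, both receivers have
\begin{equation}
\delta_j=(c_*t+\tau_*t^2)\,s'(y(t))\,\epsilon+O(\epsilon^2),
\end{equation}
uniformly for $t$ above any fixed $t_0>0$. We chain (\ref{step}) over the finitely many steps from $1$ to $t_0$, and then let $\epsilon\to0$ and $t_0\to0$. Since $3(c_*t+\tau_*t^2)=y'(t)-c_*t$, this stage yields
\begin{equation}
S_*-c_*\int_0^1t\,s'(y(t))\,dt\ \ge\ S_*-\tfrac14s(2c_*),
\end{equation}
where we used $s'(y(t))\le s'(2c_*t^2)$. Adding the yield of the two large steps gives the first inequality in (\ref{main}). The second follows from $2c_*\le c_A+c_B+\tau$.

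Primary distillation wastes the difference between the two receivers' information. For three parties this can be recovered by {\it secondary} distillation. Suppose that Alice measures and $\delta_B\ge\delta_C$. We now use longer lists, labeled by $w=(m,l)$, where $l$ has $\lfloor\theta n\delta_C\rfloor$ bits and $m$ has $\nu=\lfloor\theta n(\delta_B-\delta_C)\rfloor$ bits. By the list estimate above, one ordering lets Bob decode $w$ and lets Cara decode $l$ if she is given $m$.

Bob decodes, and he and Alice undo their permutations. Let $V_m$ be the unitary, on Cara's system and a blank register, with which she would decode $l$ and undo her permutation if she knew $m$. Applying $V_m$ controlled by $m$ would leave $\nu$ EPR pairs and a state $\Omega$, consisting of $\Phi$ and $\lfloor\theta n\delta_C\rfloor$ GHZ states, with vanishing error. The actual state is therefore asymptotically equal to
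\begin{equation}
2^{-\nu/2}\sum_m\ket m_A\ket m_B\otimes V_m^\dagger\ket\Omega .
\label{locked}
\end{equation}
We call the bits of $m$ {\it locked pairs} on the edge $AB$. As with private states \cite{HHHO}, they need not be convertible into EPR pairs. Moreover, $\Omega$ cannot be used until Cara learns $m$.

Locked pairs can nevertheless be joined like EPR pairs. Take several states of the form (\ref{locked}), with their pairs on various edges. If Alice shares one locked bit with Bob and another with Cara, she measures and announces the parity of the two. Each party can then compute both bits, and one uniformly superposed bit survives, held by all three. We join as many pairs from different edges as possible in this way, and measure and announce the other locked bits. Every string $m$ is now a known function of the announcements and the surviving bits. Each $V_m^\dagger$ can thus be removed by a local controlled unitary. This releases every $\Omega$ and leaves one GHZ state for each joining. If the three edges carry locked pairs at rates $e_{AB},e_{AC},e_{BC}$ with sum $e$, the extra yield is
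\begin{equation}
\min\{e/2,\ e_{AB}+e_{AC},\ e_{AB}+e_{BC},\ e_{AC}+e_{BC}\},
\label{count}
\end{equation}
which is the count used for EPR pairs in \cite{CB}.

There is one difficulty. A locked pair from an early step may have to be joined to one from a later step, whose input it locks. We avoid this by running all the steps at once on different copies. Consider any sequence of $d$ local measurements, each of which may depend on earlier outcomes. Let $\Psi_b$ be the probability-weighted formal sum of the states after $b$ steps, so that $\Psi_0=\psi$, and let $\Gamma=\Psi_1+\dots+\Psi_{d-1}$. Apply the next measurement to every state in $\psi+\Gamma$, join the locked pairs, and discard $\Psi_d$. This gives
\begin{equation}
\psi+\Gamma\to rG+\Gamma ,
\end{equation}
where $r$ is the total primary rate $g$ plus (\ref{count}). Ordinary measurement gives $(d-1)\psi\to\Gamma$, and the stock $\Gamma$ can be reused, as in other catalytic protocols \cite{DHW}. Hence $(N+d-1)\psi\to NrG$ for every $N$, and $R(\psi)\ge r$.

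To evaluate $r$, let $I_{ij}$ be the expected sum of $\delta_j$ over the steps made by party $i$. Each step contributes the sum of its two $\delta$'s to $2g+e$. To $g+e_{AB}+e_{AC}$, a step by Alice contributes $\max\{\delta_B,\delta_C\}$, and a step by Bob or Cara contributes $\delta_A$. Therefore, for tripartite pure states of any finite dimension,
\begin{align}
R(\psi)&\ge\min\Big\{\tfrac12\sum_{i\ne j}I_{ij},\ T_A,\ T_B,\ T_C\Big\},\label{general}\\
T_A&=I_{BA}+I_{CA}+\max\{I_{AB},I_{AC}\},\nonumber
\end{align}
with $T_B$ and $T_C$ defined cyclically.

We apply this to the original three-qubit state, with Cara never measuring. Alice first makes the measurement (\ref{move}) with parameter $c_A/c_B$. Then Alice and Bob take infinitesimal turns along the path $(t_A,t_B)=(tc_A/c_B,\,t)$, with $t$ falling from $1$ to $0$ and the $t_j$ now measured from the original state. On this path both of their entropies equal $s(c_At+\kappa t^2)$. Each round adds $\kappa t\,s'(c_At+\kappa t^2)\epsilon+O(\epsilon^2)$ to both $I_{AB}$ and $I_{BA}$. In the limit,
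\begin{align}
I_{AB}+I_{BA}&=S_B-s(c_A+\kappa)
+\int_0^1\!2\kappa t\,s'(c_At+\kappa t^2)\,dt\nonumber\\
&=S_B-L .
\end{align}
Cara's entropy falls to zero, so $T_C=I_{AC}+I_{BC}=S_C$. Both $T_A$ and $T_B$ are at least $S_B-L$, and the first entry in (\ref{general}) is the mean of $S_C$ and $S_B-L$. This proves (\ref{second}). The estimate $L\le s(c_A)$ holds because $s'$ decreases.

The optimal yield is thus known on the open set where $S_B-S_C$ exceeds $s(c_A)$, the entanglement of formation between Bob and Cara. For example, $(\sqrt3\ket{100}+\sqrt3\ket{010}+\ket{001})/\sqrt7$ has $S_B-S_C\approx0.39$ and $s(c_A)\approx0.35$. Its optimal yield is therefore exactly $h(1/7)\approx0.592$, whereas combing gives $0.493$.

This example and $W$ itself are among the ``triple'' states on which the primary stage of \cite{CB} fails. They need no special treatment here. For $W$ we have $c_A=c_B=c_C=4/9$ and $\tau=0$, so (\ref{main}) gives
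\begin{equation}
R(W)\ge\tfrac34h(1/3)=0.6887\ldots
\end{equation}

The method also extends to $k$ parties. Consider the states $\alpha\ket{0\ldots0}+\sum_j\sqrt{p_j}\ket{e_j}$ with $\alpha\ge0$, where $\ket{e_j}$ has a single $1$ in position $j$. They have $S_j=s(4p_j\sum_{l\ne j}p_l)$. The measurement
\begin{equation}
K_\pm=\frac{\ket0\bra0+\sqrt t\,\ket1\bra1\pm{\rm i}\sqrt{1-t}\,\ket0\bra1}{\sqrt2}
\end{equation}
by party $i$, followed by local phase corrections, multiplies $p_i$ by $t$ and leaves the other $p_j$ unchanged; such transformations are known from \cite{KT}. Starting from $W_k$, where $\alpha=0$ and $p_j=1/k$, the parties take turns to lower their $p_j$ from $p$ to $p-\epsilon$. Every receiver has $\delta_j=4p\,s'(4(k-1)p^2)\epsilon+O(\epsilon^2)$. Primary distillation alone then gives
\begin{equation}
R(W_k)\ge k\!\int_0^{1/k}\!4p\,s'\big(4(k-1)p^2\big)\,dp=\frac{k\,h(1/k)}{2(k-1)}.
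\label{Wk}
\end{equation}
This behaves as $(\log k)/2k$ for large $k$, while the yield of \cite{VC} is of order $1/k$.

To see how close these yields are to optimal, we need an upper bound of the kind found in \cite{SE,IRT}. We derive a convenient form by adapting the independence test of Tyagi and Watanabe \cite{TW}. Suppose that there are vectors $\varphi_n$ with $\|\varphi_n-\psi^{\otimes n}\|\to0$, and full-rank states $\omega_n$ that are products over the $k$ parties, such that
\begin{equation}
|\langle u|\omega_n^{-1/2}|\varphi_n\rangle|^2\le2^{n\mu+o(n)}
\label{hyp}
\end{equation}
for all unit product vectors $u$. Then $R(\psi)\le\mu/(k-1)$.

Indeed, a protocol producing a GHZ state of local dimension $\Delta$ has product Kraus operators $K_z$. Let the parties measure its output in the computational basis. On input $\omega_n$ their results are independent given $z$. Call a value {\it light} for $z$ if it has conditional probability at most $2k/\Delta$ for every party. At least half of the values are light. Accept if all parties obtain the same light value.

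On input $\omega_n$ this test accepts with probability at most $(2k/\Delta)^{k-1}$. On input $\psi^{\otimes n}$ the outputs conditioned on $z$ have mean GHZ fidelity tending to one. The test therefore accepts $\psi^{\otimes n}$, and hence $\varphi_n$, with probability at least $1/2-o(1)$. The accepting operator is a sum of terms $\ket v\bra v$, with product vectors $v=K_z^\dagger\ket{x\ldots x}$. By (\ref{hyp}), each satisfies $|\langle v|\varphi_n\rangle|^2\le2^{n\mu+o(n)}\bra v\omega_n\ket v$. Thus $1/2-o(1)\le2^{n\mu+o(n)}(2k/\Delta)^{k-1}$, as required.

We now show that the constant in (\ref{main}) is sharp. For small $q>0$ take
\begin{equation}
\ket{\psi_q}=\sqrt{1-3q}\,\ket{000}+\sqrt q\,\big(\ket{011}+\ket{101}+\ket{110}\big).
\end{equation}
All three local states equal ${\rm diag}(1-2q,2q)$, and we let $\omega_n$ be the product of $3n$ copies of this state. A term of $\psi_q^{\otimes n}$ is specified by the disjoint sets $U_1,U_2,U_3$ of positions carrying $011$, $101$, and $110$. Let $\varphi_n$ keep the terms in which all three sizes are within $n^{2/3}$ of $qn$. Each such term has squared amplitude $2^{n[3h(2q)-H_q]+o(n)}$ in $\omega_n^{-1/2}\varphi_n$, where $H_q$ is the entropy of $(1-3q,q,q,q)$.

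For unit vectors $u_A,u_B,u_C$, with components indexed by the set of positions carrying a $1$, the sum over the retained terms obeys
\begin{align}
\sum&\big|u_A(U_2\cup U_3)\,u_B(U_3\cup U_1)\,u_C(U_1\cup U_2)\big|\nonumber\\
&=\tr\,X_AX_BX_C\le\|X_A\|_2\|X_B\|_2\|X_C\|_2 .
\end{align}
Here $X_A$ has entry $|u_A(U_2\cup U_3)|$ for disjoint $U_2,U_3$ of the allowed sizes and zero otherwise, and similarly for $X_B$ and $X_C$. Each union has at most $2^{2qn+o(n)}$ splittings, so this number bounds each $\|X_j\|_2^2$. Hence (\ref{hyp}) holds with $\mu=3h(2q)-H_q+6q$, and
\begin{equation}
R(\psi_q)\le\tfrac32\,q\log(1/q)+O(q).
\end{equation}
The local entropy is $h(2q)=2q\log(1/q)+O(q)$. Together with (\ref{main}), this shows that $R(\psi_q)/S_C\to3/4$ as $q\to0$.

For $W_k$, take $\varphi_n=W_k^{\otimes n}$ and let every qubit of $\omega_n$ be in the state ${\rm diag}(1-1/k,1/k)$. Then $\omega_n^{-1/2}\varphi_n=2^{nkh(1/k)/2}\varphi_n$. The largest squared overlap of $W_k^{\otimes n}$ with a product vector is $(1-1/k)^{(k-1)n}$ \cite{ZCH}, so (\ref{hyp}) holds with $\mu=\log k$. Rewriting (\ref{Wk}), we have
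\begin{equation}
\frac12\left[\frac{\log k}{k-1}+\log\frac k{k-1}\right]\le R(W_k)\le\frac{\log k}{k-1}.
\end{equation}
Our protocol thus closes exactly half of the gap between the yield of \cite{VC} and this upper bound, and $R(W_k)$ is of order $(\log k)/k$.

We have shown that the infimum of $R(\psi)/\min_jS_j$ over three-qubit pure states entangled across every cut is exactly $3/4$, and that the ratio equals one on an open set. The yields are asymptotic: unlike the filters of \cite{CB}, the protocol acts jointly on many copies, and it approaches its limiting rate only as the number of rounds grows. We have not determined $R(W)$, which now lies between $0.688$ and $0.793$. The bound (\ref{general}) also applies to blocks of several copies, and it would be interesting to know whether measurements across such blocks can improve on $\frac34h(1/3)$.

\end{document}
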